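\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\DD}{\mathbb{D}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}[1]{\mathbb{CP}^{#1}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\Jst}{J_{\mathrm{st}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}

\title[Lagrangian spheres via simultaneous resolution]{Lagrangian spheres in Del Pezzo surfaces via simultaneous resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Evans's theorem that homologous Lagrangian spheres in the monotone blow-up of $\PP{2}$ at two, three or four points are Lagrangian isotopic. Only closed holomorphic spheres are used. The two simultaneous resolutions of a degenerating affine quadric replace both symplectic field theory and Hind's theorem on $T^*S^2$.
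\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Two Lagrangian submanifolds may be joined by a smooth isotopy and yet by no isotopy of Lagrangians, in which case one calls them \emph{knotted}. For spheres in 4-manifolds, whether this happens depends on the ambient space.

\begin{thm}[Hind \cite{Hi04,Hi12}]\label{hind}
Up to Lagrangian isotopy there is just one Lagrangian sphere in $T^*S^2$, and just one in the product of two spheres of equal area.
\end{thm}

\begin{thm}[Seidel \cite{Sei00}]
A linear plumbing of two or more copies of $T^*S^2$ contains an infinite family of pairwise knotted Lagrangian spheres.
\end{thm}

Among Del Pezzo surfaces one sees the transition from the first behaviour to the second.

\begin{dfn}
For $n\leq 8$, the symplectic Del Pezzo surface $\DD_n$ is the blow-up of $\PP{2}$ at $n$ points in general position, with a K\"ahler form $\omega$ in the class $c_1$.
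\end{dfn}

There are no Lagrangian spheres for $n\leq1$, and there are knotted ones for $n\geq5$ (see \cite{Sei08,Ev10}). Our purpose is to give a simple proof of the theorem which covers the remaining cases.

\begin{thm}[Evans \cite{Ev10}]\label{main}
Let $n=2,3$ or $4$. Two Lagrangian spheres in $\DD_n$ whose homology classes agree up to sign are Lagrangian isotopic. In particular, Lagrangian spheres in these spaces are never knotted.
\end{thm}

Since a sphere is simply-connected, the isotopy is induced by an ambient Hamiltonian one. The earlier approaches are these:
\begin{itemize}
\item Evans moves the spheres off a divisor whose complement is an affine quadric, and then quotes theorem \ref{hind}. Both his argument and Hind's stretch the neck around the sphere and analyse the limiting holomorphic buildings of symplectic field theory.
\item Li and Wu \cite{LW12}, again by neck-stretching, extended the theorem to non-monotone forms, apart from one class in $\DD_3$ which was later treated by Borman, Li and Wu \cite{BLW14}.
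\item One can cut out the Lagrangian and put a symplectic $(-2)$-sphere in its place. Li and Wu \cite[section 6.1.1]{LW12} do this in $S^2\times S^2$, following an idea of Hind, and \cite{BLW14} combines it with relative inflation in general rational surfaces. These arguments produce a symplectomorphism, and one needs to know the symplectic mapping class group to obtain an isotopy. The recent work \cite{ABH26} on pinwheels has the same two stages.
\end{itemize}

The proof below needs three facts about closed holomorphic spheres: positivity of intersections with adjunction, Gromov compactness and automatic transversality. Beyond these it uses the theorems of Weinstein and Moser, elementary K\"ahler geometry and the connectedness of $\mathrm{Diff}^+(S^2)$. It involves no punctured curves, generic almost complex structures, Gromov--Witten or Seiberg--Witten invariants, inflation or symplectic mapping class groups, and it does not assume theorem \ref{hind}.

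The idea is as follows. A neighbourhood of a Lagrangian sphere $L$ is symplectomorphic to a neighbourhood of the real points in the quadric
\[z_1^2+z_2^2+z_3^2=s^2\]
for any real $s\neq0$. This gives tame almost complex structures $J_s$, which degenerate as $s\to0$. The family of quadrics has a simultaneous resolution, so after a change of coordinates the $J_s$ \emph{converge smoothly} to a structure for which $L$ is holomorphic. Positivity of intersections then shows that, for small $s$, the spheres we need are disjoint from $L$ if they have intersection number $0$ with it, and meet it once transversely if they have intersection number $1$.

Moreover $s$ and $-s$ give the same quadric, while the corresponding changes of coordinates give opposite orientations to $L$. So the same $J_s$ also deals with intersection number $-1$. In $S^2\times S^2$ this makes $L$ transverse to both rulings at once, which is the hard step in \cite{Hi04}.

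Several ingredients are borrowed. The division into two steps and the choice of divisors are from \cite{Ev10}. Exhibiting $L$ as a graph with respect to Gromov's rulings \cite{Gr85}, and then interpolating linearly between taming forms, is from \cite{Hi04}. The simultaneous resolution is Atiyah's \cite{At58}. It is familiar in symplectic topology from Seidel's work on squared Dehn twists \cite{Sei08}, and the exchange of Lagrangian for symplectic spheres by conifold transition appears in \cite{STY02,DLW18}. What we have not found elsewhere is the use of both resolutions, for one family $J_s$, as a substitute for the compactness theorem of symplectic field theory.

The paper is arranged as follows:
\begin{itemize}
\item Section \ref{prelim} introduces the divisors and splits theorem \ref{main} into theorem \ref{disjoin} and proposition \ref{complement}.
\item Section \ref{curves} collects what we need about holomorphic spheres.
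\item Section \ref{degen} constructs the family $J_s$, and section \ref{limits} examines its holomorphic spheres as $s\to0$.
\item Sections \ref{pfdisjoin} and \ref{pfcomplement} deduce theorem \ref{disjoin} and proposition \ref{complement}.
\end{itemize}

\section{Preliminaries}\label{prelim}

\subsection{Del Pezzo surfaces and symplectic forms}

From now on $X=\DD_n$ with $2\leq n\leq4$, and $b_1,\dots,b_n\in\PP{2}$ are the points blown up. We write $H$ for the class of a line, $E_i$ for the exceptional curves and $S_{ij}$ for the proper transform of the line $b_ib_j$, whose class is $H-E_i-E_j$. We also use $Q=\PP{1}\times\PP{1}$, with its ruling classes $\alpha,\beta$ and its diagonal $\Delta$. The complex structure of either surface is denoted by $\Jst$ and called \emph{standard}.

The first Chern class is dual to $3H-\sum E_i$ on $X$ and to $2\alpha+2\beta$ on $Q$. In both cases $b^+=1$ and $c_1^2\geq5$. The \emph{degree} of a homology class $A$ is $c_1(A)$.

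A 2-form $\omega$ \emph{tames} $J$ if $\omega(v,Jv)>0$ for all $v\neq0$. The closed forms taming a given $J$ are symplectic and form a convex set. The almost complex structures tamed by a given symplectic form are the sections of a bundle with contractible fibres.

\subsection{Lagrangian spheres}

\begin{lma}\label{classes}
Let $L\subset X$ be a Lagrangian sphere. For a suitable orientation of $L$ and presentation of $X$ as a blow-up, either $[L]=E_1-E_2$ (the \emph{binary} case), or $n=3$ and $[L]=H-E_1-E_2-E_3$ (the \emph{ternary} case).
\end{lma}
\begin{proof}
Orient $L$ so that $[L]=dH-\sum m_iE_i$ with $d\geq0$. Since $L$ has area $0$ and square $-2$, we have $\sum m_i=3d$ and $\sum m_i^2=d^2+2$. By Cauchy--Schwarz $9d^2\leq4(d^2+2)$, so $d\leq1$. After renumbering, $[L]$ is $E_1-E_2$ or $H-E_1-E_2-E_3$. If $n=4$, the quadratic transformation centred at $b_1,b_2,b_4$ gives another presentation, with exceptional curves
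\begin{equation}\label{cremona}
E_1'=S_{12},\quad E_2'=E_3,\quad E_3'=S_{14},\quad E_4'=S_{24},
\end{equation}
and $H-E_1-E_2-E_3=E_1'-E_2'$.
\end{proof}

\subsection{Birational relations}\label{bir}

To each case we attach a list of classes:
\[
\begin{array}{ll}
\text{binary, }n=2: & H,\ S_{12}\\
\text{binary, }n=3: & H-E_3,\ S_{12},\ E_3\\
\text{binary, }n=4: & S_{34},\ S_{12},\ E_3,\ E_4\\
\text{ternary}: & H-E_1,\ H-E_2,\ H-E_3.
\end{array}
\]
Each listed class $A$ has degree $d\in\{1,2,3\}$ and satisfies $A^2=d-2$ and $A\cdot[L]=0$. In a binary list the first class has intersection number $1$ with each of the others, and those are mutually orthogonal. In the ternary list any two classes have intersection number $1$.

Take distinct points $x,y\in X$, lying on no $E_i$ or $S_{ij}$, such that the line through their images in $\PP{2}$ contains no $b_i$. Each listed class then contains a smooth rational curve through the first $d-1$ of the points $x,y$. We call the union $D$ of these curves a \emph{standard divisor}. In the ternary case it has a triple point at $x$.

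\begin{lma}[cf.\ \cite{Ev10}]\label{quadric}
A standard divisor $D$ is the support of an effective anticanonical divisor, and $U=X\setminus D$ is biholomorphic to $Q\setminus\Delta$.
\end{lma}
\begin{proof}
To get the class $3H-\sum E_i$, give the first curve of a binary list multiplicity $2$, and all other curves multiplicity $1$.

In the binary case, projection from $b_1$ and $b_2$ defines a map $X\to Q$ which blows down $S_{12}$ and the $E_k$ with $k\geq3$. The first curve in the list meets each of these, and maps isomorphically to both factors of $Q$, so we may take its image to be $\Delta$.

In the ternary case, blow up $x$. This gives $\DD_4$, and the preimage of $D$ is $E_4\cup S_{34}\cup S_{14}\cup S_{24}$. In the presentation \eqref{cremona} this is the binary divisor $S_{34}'\cup S_{12}'\cup E_3'\cup E_4'$.
\end{proof}

\subsection{Disjointness from divisors}

The two halves of the argument are the following.

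\begin{thm}\label{disjoin}
Given two homologous Lagrangian spheres in $X$, there is a standard divisor $D$ such that each is Lagrangian isotopic to a sphere in $X\setminus D$.
\end{thm}

\begin{prp}\label{complement}
Any two Lagrangian spheres in the complement of a standard divisor are Lagrangian isotopic in $X$.
\end{prp}

Theorem \ref{main} follows by combining them.

\section{Pseudoholomorphic spheres}\label{curves}

\subsection{Basics}

By a \emph{$J$-sphere} we mean the image of a non-constant simple $J$-holomorphic map from $\PP{1}$. We use the following results, valid in any closed almost complex 4-manifold.

\begin{thm}[Positivity and adjunction, {\cite[theorems 2.6.3, 2.6.4]{MS04}}]\label{pos}
Each point common to two distinct $J$-spheres contributes positively to their intersection number. For embedded spheres the contribution is $1$ exactly when the intersection is transverse. A $J$-sphere $C$ satisfies $C^2\geq c_1(C)-2$, with equality exactly when it is embedded.
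\end{thm}

\begin{thm}[Gromov compactness, {\cite[theorem 5.3.1]{MS04}}]\label{cpt}
Suppose $J_k\to J$ smoothly and $J$ is tamed by a symplectic form. Any sequence of $J_k$-spheres in a fixed class $A$ has a subsequence converging to a genus zero $J$-holomorphic stable map in the class $A$. In particular the images converge in the Hausdorff metric.
\end{thm}

\begin{thm}[Automatic transversality, \cite{HLS97}, {\cite[chapter 2]{We18}}]\label{aut}
Let $C$ be an embedded $J$-sphere with $c_1(C)=d\geq1$, and choose $d-1$ distinct points on it. Let $J$ and the points vary smoothly with finitely many parameters. Then, for nearby parameter values, $C$ extends to a smooth family of embedded holomorphic spheres through the points.
\end{thm}

\subsection{Spheres of degree at most three}\label{low}

Let $Y$ be $X$ or $Q$, and let $\omega$ be a symplectic form on $Y$ in the class $c_1$ which tames $\Jst$.

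\begin{dfn}
An almost complex structure $J$ on $Y$ is \emph{admissible} if it induces the standard orientation and Chern class, it is tamed by some symplectic form, and all $J$-spheres have positive degree, except possibly for one embedded sphere $L$ of degree $0$.

A pair of distinct points $(x,y)$ is \emph{generic} for $J$ if no $J$-sphere of degree at most $1$ contains either point, and no $J$-sphere of degree $2$ contains both.
\end{dfn}

Every $\omega$-tame structure is admissible, with no sphere of degree $0$. A pair in $X$ which is generic for $\Jst$ satisfies the conditions of section \ref{bir}.

\begin{lma}\label{numerics}
For admissible $J$, a $J$-sphere $C$ of degree $d\in\{1,2,3\}$ is embedded and has $C^2=d-2$. It is the only $J$-sphere in its class through any $d-1$ of its points.
\end{lma}
\begin{proof}
As $b^+=1$, we have $C^2\leq d^2/c_1^2\leq d^2/5<d$. Also $C^2\equiv d\bmod 2$. So equality holds in the adjunction inequality. A second such sphere would give $C^2\geq d-1$.
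\end{proof}

\begin{lma}\label{generic}
Given a smooth path of $\omega$-tame structures $J_s$, almost every pair $(x,y)$ is generic for all the $J_s$. Almost every pair is generic for a given admissible structure.
\end{lma}
\begin{proof}
By lemma \ref{numerics} and theorem \ref{aut}, a sphere of degree $1$ in a given class exists for an open set of $s$ and depends smoothly on $s$. Likewise a sphere of degree $2$ in a given class through $x$ depends smoothly on $(s,x)$. So the non-generic pairs lie in countably many smooth images of manifolds of dimension at most $7$ in the 8-manifold $Y\times Y$. The second statement is proved in the same way.
\end{proof}

Let $A$ be a class of degree $d\in\{1,2,3\}$ with $A^2=d-2$. An \emph{$A$-curve} is a holomorphic sphere or genus zero stable map in the class $A$ which passes through the first $d-1$ of the points $x,y$.

\begin{lma}\label{nobubble}
Let $J$ be admissible. If there is a $J$-sphere $L$ of degree $0$, assume $A\cdot[L]\geq0$. Assume that $(x,y)$ is generic for $J$, or that $Y=Q$ and $d=2$. Then any stable $A$-curve has just one non-constant component, and this is an embedded sphere.
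\end{lma}
\begin{proof}
Write $A=\sum m_i[C_i]+m[L]$, where the $C_i$ are the distinct spheres of positive degree in the image, $m_i\geq1$ and $m\geq0$. (Omit the last term if there is no $L$.) Then $\sum m_ic_1(C_i)=d$.

We claim that some $C_i$ has degree $d$. This is clear if $d=1$. It is also clear on $Q$ for $d=2$, since all degrees there are even. Otherwise we use genericity. If $d=2$, the component through $x$ has degree at least $2$. If $d=3$, the components through $x$ and $y$ both have degree at least $2$, so they coincide, and then their degree is $3$.

Hence $A=[C]+m[L]$, where $C$ is embedded and $C^2=d-2=A^2$. Since $L^2=-2$,
\[0=A^2-(A-m[L])^2=2m\,(A\cdot[L]+m),\]
and so $m=0$.
\end{proof}

\begin{lma}\label{exist}
Let $J_s$ be a smooth path of $\omega$-tame structures with $J_1=\Jst$. Assume that $(x,y)$ is generic for all $J_s$, or that $Y=Q$ and $d=2$. If there is an $A$-curve for $\Jst$, then for each $s$ there is a unique $A$-curve for $J_s$. It is embedded and depends smoothly on $s$.
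\end{lma}
\begin{proof}
The set of $s$ for which an embedded $A$-curve exists is open by theorem \ref{aut}. It is closed by theorem \ref{cpt} and lemma \ref{nobubble}. Uniqueness comes from lemma \ref{numerics}, and smoothness from uniqueness and theorem \ref{aut}.
\end{proof}

\subsection{Rulings of $Q$}

\begin{lma}[cf.\ \cite{Gr85}]\label{ruling}
Let $J_s$ be a smooth family of almost complex structures on $Q$, standard near $\Delta$, and let $B\in\{\alpha,\beta\}$. Suppose that for each $s$ every point lies on an embedded $J_s$-sphere in the class $B$. Then these spheres are the fibres of a smooth family of submersions $\pi_s:Q\to\Delta$ with $\pi_s|_\Delta=\mathrm{id}$.
\end{lma}
\begin{proof}
Since $B^2=0$, the sphere through a point $z$ is unique, so it depends smoothly on $(s,z)$ by theorem \ref{aut}. It meets $\Delta$ once, transversely, at a point $\pi_s(z)$. Thus $\pi_s(z)$ is smooth in $(s,z)$. Take a small disc through $z$ transverse to the sphere. Intersecting it with the spheres through points of $\Delta$ near $\pi_s(z)$ gives a smooth local section of $\pi_s$ through $z$. So $\pi_s$ is a submersion.
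\end{proof}

\section{Degeneration along a Lagrangian sphere}\label{degen}

This section proves the following statement, which takes the place of neck-stretching.

\begin{prp}\label{key}
Let $L$ be a Lagrangian sphere in a closed symplectic 4-manifold $(Y,\omega)$, let $N$ be a neighbourhood of $L$, and let $J$ be $\omega$-tame. There exist
\begin{itemize}
\item a smooth path of $\omega$-tame structures $J_s$, $0<s\leq1$, with $J_1=J$ and with $J_s=J$ outside $N$,
\item diffeomorphisms $h_s$ of $Y$, for $0<|s|<\epsilon$, supported in $N$ and preserving $L$,
\end{itemize}
with the following properties.
\begin{enumerate}
\item For $s>0$, $h_s$ is the identity on $L$ and on $H_2(Y)$. For $s<0$, it restricts to the antipodal map $a$ of $L\cong S^2$.
\item The structures $I_s=h_s^*J_{|s|}$ extend over $s=0$ to a smooth family of almost complex structures on $Y$, for $|s|<\epsilon$.
\item $L$ is $I_0$-holomorphic, $[\omega]$ is positive on every other $I_0$-sphere, and $I_0$ is tamed by a symplectic form.
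\end{enumerate}
\end{prp}

\subsection{The local model}

Give
\[T=T^*S^2=\{(u,v)\in\RR^3\times\RR^3:|u|=1,\ u\cdot v=0\}\]
the form $\sum du_j\wedge dv_j$, and let $Z$ be its zero-section. On $\CC^3$ write $z=\xi+i\eta$ and $\omega_{\CC}=\sum d\xi_j\wedge d\eta_j$. For $s\in\RR$ put
\[\mQ_s=\{z\cdot z=s^2\}=\{|\xi|^2-|\eta|^2=s^2,\ \xi\cdot\eta=0\}\subset\CC^3.\]
We parametrise this quadric in two ways:
\begin{align*}
g_s(u,v)&=\lambda u+iv/\lambda,\qquad\text{where }\lambda>0,\quad 2\lambda^2=s^2+\sqrt{s^4+4|v|^2},\\
f_s(u,v)&=su+v\times u+iv.
\end{align*}
Both maps are diffeomorphisms $T\to\mQ_s$ when $s\neq0$, and $T\setminus Z\to\mQ_0\setminus\{0\}$ when $s=0$. Their inverses are
\[g_s^{-1}(z)=\left(\frac{\xi}{|\xi|},\,|\xi|\eta\right),\qquad f_s^{-1}(z)=\left(\frac{s\xi-\eta\times\xi}{|\xi|^2},\,\eta\right).\]
The map $g_s$ is symplectic, because it pulls $\eta\cdot d\xi$ back to $v\cdot du$. It is a smooth function of $(s^2,u,v)$ away from $s=0,\ v=0$. The map $f_s$ is smooth in $(s,u,v)$ everywhere, and it gives the simultaneous resolution:

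\begin{lma}\label{resolve}
The complex structures $f_s^*i$ extend to a smooth family $I_s$, $s\in\RR$, on the whole of $T$, and $Z$ is $I_0$-holomorphic. There is a closed 2-form $\mu$ on $T$ such that $f_0^*\omega_{\CC}+\delta\mu$ tames $I_0$ for every $\delta>0$.
\end{lma}
\begin{proof}
For $u\in S^2$ the set $\ell_u=\{v\times u+iv:v\perp u\}$ is a complex line in $\CC^3$, and $u\mapsto\ell_u$ is a diffeomorphism onto the conic $\Gamma=\{[w]:w\cdot w=0\}\subset\PP{2}$. Therefore
\[F_s:T\to\Gamma\times\CC^3,\qquad F_s(u,v)=(\ell_u,f_s(u,v))\]
is a smooth family of embeddings, for all $s\in\RR$. A non-zero $w\in\ell_u$ satisfies $u\times w=-iw$. Hence $z\in su+\ell_u$ if and only if $z\times w=-isw$, and the image of $F_s$ is
\[\{([w],z)\in\Gamma\times\CC^3:z\times w=-isw\}.\]
This is a complex submanifold, namely a holomorphic bundle of affine lines over $\Gamma$. Let $I_s$ be the pull-back of its complex structure. Then $f_s$ is $I_s$-holomorphic, so $I_s$ extends $f_s^*i$. Also $F_0(Z)=\Gamma\times\{0\}$. Take $\mu$ to be the pull-back of a K\"ahler form on $\Gamma$.
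\end{proof}

The two parametrisations are related by
\begin{equation}\label{change}
g_s^{-1}f_s(u,v)=\left(\frac{su+v\times u}{\sqrt{s^2+|v|^2}},\ \sqrt{s^2+|v|^2}\;v\right).
\end{equation}
For $v\neq0$ and $\zeta\in\CC\setminus\{0\}$, let $R_\zeta(u,v)$ be obtained by rotating $u$ about $v$ through the angle $\arg\zeta$ and multiplying $v$ by $|\zeta|$. Off $Z$, the map \eqref{change} is $R_{s+i|v|}$. On $Z$ it is $u\mapsto su/|s|$.

\subsection{Proof of proposition \ref{key}}

By Weinstein's theorem, identify a neighbourhood of $L$ inside $N$ with $\{|v|<3\rho\}\subset T$, where $\rho<1/3$.

\emph{The structures $J_s$.} The structure $g_s^*i$ is $\omega$-tame. Since tame structures are sections of a bundle with contractible fibres, we can choose $\omega$-tame structures $J_s$, $0\leq s\leq1$, with $J_0$ defined only on $Y\setminus L$, such that:
\begin{itemize}
\item $J_s$ depends smoothly on $s^2$ wherever it is defined,
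\item $J_s=g_s^*i$ on $\{|v|\leq\rho\}$ for $s\leq1/2$,
\item $J_s=J$ outside $\{|v|<2\rho\}$, and $J_1=J$.
\end{itemize}

\emph{The maps $h_s$.} Choose a smooth $\zeta_0:(0,\infty)\to\CC\setminus\{0\}$, with $|\zeta_0|$ non-decreasing, which equals $ir$ for $r\leq\rho$ and $1$ for $r\geq2\rho$. Choose a cut-off function $\kappa$ equal to $1$ for $r\leq\rho$ and to $0$ for $r\geq2\rho$, and put $\zeta_s=\zeta_0+s\kappa$. There is an $\epsilon\in(0,1/2)$ such that, for $|s|<\epsilon$, the function $r|\zeta_s(r)|$ is positive with positive derivative. Then
\[h_s(u,v)=R_{\zeta_s(|v|)}(u,v),\]
extended by the identity, is a smooth family of diffeomorphisms of $Y\setminus L$ for $|s|<\epsilon$. On $\{|v|\leq\rho\}$ it is given by \eqref{change}, and it maps this set into itself. So for $s\neq0$ it extends to a diffeomorphism of $Y$ which acts on $L$ as stated.

For any class $A$, the difference $h_{s*}A-A$ comes from the Weinstein neighbourhood and is therefore a multiple of $[L]$. If $s>0$ it has intersection number $0$ with $L$, so it vanishes. This proves (1).

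\emph{The limit.} On $Y\setminus L$, both $h_s^*J_{|s|}$ and $h_s^*\omega$ are smooth in $s\in(-\epsilon,\epsilon)$. Near $L$ they equal $f_s^*i$ and $f_s^*\omega_{\CC}$, because $g_{|s|}=g_s$. By lemma \ref{resolve} they extend to smooth families $I_s$ and $\omega_s$ on $Y$, and $L$ is $I_0$-holomorphic. This proves (2).

The form $\omega_0$ is closed and tames $I_0$ away from $L$. It is cohomologous to $\omega$, since $\omega_s$ is for $s>0$. So $[\omega]$ is positive on every $I_0$-sphere other than $L$.

Finally, $H^2(Y;\RR)\to H^2(L;\RR)$ is onto because $L^2\neq0$. Hence some closed form $\tilde\mu$ on $Y$ agrees with $\mu$ near $L$. The form $\omega_0+\delta\tilde\mu$ tames $I_0$ on a fixed neighbourhood of $L$ for all $\delta>0$, and on the compact complement of that neighbourhood for small $\delta$. This proves (3).\qed

\section{Analysis of limits}\label{limits}

Let $(Y,\omega)$ be as in section \ref{low}, let $L\subset Y$ be a Lagrangian sphere, and apply proposition \ref{key} with $J=\Jst$. The structure $I_0$ is homotopic to $h_s^*J_s$ for $s>0$, so it has the standard orientation and Chern class. By part (3) it is admissible, and $L$ is its sphere of degree $0$.

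\subsection{Disjointness in $X$}

\begin{prp}\label{miss}
Let $Y=X$, and let $A$ be a class in the list attached to $[L]$. Let $x,y\notin N$ be generic for $I_0$ and for all $J_s$. Then the $J_s$-holomorphic $A$-curve $C_s$ of lemma \ref{exist} is disjoint from $L$ for all small $s>0$.
\end{prp}
\begin{proof}
Suppose $C_s$ meets $L$ for a sequence $s\to0$. Then $h_s^{-1}(C_s)$ is an $I_s$-holomorphic $A$-curve meeting $L$. By theorem \ref{cpt} and lemma \ref{nobubble}, there is an embedded $I_0$-sphere in the class $A$ which meets $L$. But $L$ is $I_0$-holomorphic and $A\cdot[L]=0$, contradicting positivity of intersections.
\end{proof}

\subsection{Transversality in $Q$}

Let $J$ be an $\omega$-tame structure on $Q$ which is standard near $\Delta$. Join it to $\Jst$ by a path of tame structures. Lemmas \ref{exist} and \ref{ruling} give submersions $p_J,q_J:Q\to\Delta$ whose fibres are the $J$-spheres in the classes $\alpha$ and $\beta$. Since $\alpha\cdot\beta=1$, each fibre of $p_J$ meets each fibre of $q_J$ once, transversely. So $(p_J,q_J):Q\to\Delta\times\Delta$ is a diffeomorphism, and it takes $\Delta$ to the diagonal.

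Let $\mG$ be the set of diffeomorphisms of $\Delta\cong S^2$ which can be joined to the antipodal map $a$ by a smooth path of diffeomorphisms without fixed points. It contains $kak^{-1}$ for every diffeomorphism $k:S^2\to\Delta$. Indeed, replacing $k$ by $ka$ if necessary, we may assume that $k$ preserves orientation, and $\mathrm{Diff}^+(S^2)$ is connected \cite{Sm59}. For $\gamma\in\mG$, the graph
\[\Lambda(J,\gamma)=\{z\in Q:q_J(z)=\gamma(p_J(z))\}\]
is an embedded sphere in $Q\setminus\Delta$.

\begin{prp}\label{graph}
Let $Y=Q$, and suppose the closure of $N$ is disjoint from $\Delta$. For small $s>0$ there is a $\gamma\in\mG$ such that $L=\Lambda(J_s,\gamma)$.
\end{prp}
\begin{proof}
Orient $L$ by $I_0$. As $L^2=-2$, we have $[L]=\pm(\alpha-\beta)$, so one of the ruling classes, say $B$, has $B\cdot[L]=1$. For $s>0$ the map $h_s$ preserves $\alpha$ and $\beta$. For $s<0$ it preserves $[\Delta]=\alpha+\beta$ and reverses $[L]$, so it exchanges them.

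Every point lies on an embedded $I_s$-sphere in the class $B$. For $s\neq0$ this holds because $I_s=h_s^*J_{|s|}$. For $s=0$ it follows by taking limits, using theorem \ref{cpt} and lemma \ref{nobubble}. Lemma \ref{ruling} now gives a smooth family of submersions $\pi_s:Q\to\Delta$ for $|s|<\epsilon$. Put $k_s=\pi_s|_L$.

By positivity of intersections, each fibre of $\pi_0$ meets $L$ once, transversely. Thus $k_0$ is a diffeomorphism, and so is $k_s$ for small $s$ \emph{of either sign}.

For $s>0$, the maps $\pi_s\circ h_s^{-1}$ and $\pi_{-s}\circ h_{-s}^{-1}$ are the projections along the two rulings of $J_s$. In some order, then, they are $p_{J_s}$ and $q_{J_s}$. Their restrictions to $L$ are $k_s$ and $k_{-s}a$. Hence $L$ is the graph of
\[\gamma_s=k_{-s}\,a\,k_s^{-1}\]
or of its inverse. The $\gamma_s$ form a smooth path starting at the involution $\gamma_0=k_0ak_0^{-1}\in\mG$. For small $s$ they have no fixed points, so $\gamma_s^{\pm1}\in\mG$.
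\end{proof}

\section{Proof of theorem \ref{disjoin}}\label{pfdisjoin}

We must turn a motion of a divisor into a motion of its complement. We allow the Hamiltonian to be singular at the crossings, so that no normal form is needed there, even at a triple point.

\begin{lma}\label{move}
Let $C^1_t,\dots,C^m_t$, $0\leq t\leq1$, be smooth isotopies of closed embedded symplectic surfaces in $X$, pairwise transverse for each $t$, with union $D_t$. Suppose that the set $P_t$ of crossing points moves by an isotopy, each point staying on the same surfaces. Then every closed Lagrangian $L\subset X\setminus D_0$ is Lagrangian isotopic to one in $X\setminus D_1$.
\end{lma}
\begin{proof}
After applying a Hamiltonian isotopy we may assume that $P_t=P$ is constant. Fix a metric. Let $r$ be a smooth positive function on $X\setminus P$ which equals the distance to $P$ near $P$. All estimates below are uniform in $t$.

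Let $\nu^i_t$ be the velocity of $C^i_t$, regarded as a section of its symplectic normal bundle. The covector $\omega(\nu^i_t,\cdot)$ vanishes on $TC^i_t$. So there are smooth functions $H^i_t$ on $X$ which vanish on $C^i_t$ and whose Hamiltonian vector fields equal $\nu^i_t$ along $C^i_t$. We take them to be zero near $P\setminus C^i_t$. Since $\nu^i_t$ vanishes on $P\cap C^i_t$, we have $H^i_t=O(r^2)$ and $dH^i_t=O(r)$.

Let $e^i_t$ be the distance to $C^i_t$. By transversality, for small $\delta>0$ we have $e^i_t\geq3\delta r$ on $C^j_t$ whenever $j\neq i$. Put $\chi^i_t=\kappa(e^i_t/(\delta r))$, where $\kappa$ is a cut-off function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For small $\delta$ this is smooth on $X\setminus P$. It equals $1$ near $C^i_t\setminus P$ and $0$ near the other surfaces, and $d\chi^i_t=O(1/r)$.

The Hamiltonian vector field of $\sum_i\chi^i_tH^i_t$ on $X\setminus P$ is therefore $O(r)$. Along its trajectories $\log r$ has bounded derivative, so its flow $\psi_t$ exists on $X\setminus P$ for $0\leq t\leq1$. The vector field equals $\nu^i_t$ along $C^i_t\setminus P$, so $\psi_t(D_0\setminus P)=D_t\setminus P$. The required isotopy is $\psi_t(L)$.
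\end{proof}

Now take two homologous Lagrangian spheres in $X$. Apply proposition \ref{key} to each, with $J=\Jst$ and with neighbourhoods thin enough that some ball avoids both. By lemma \ref{generic}, there is a pair $(x,y)$ in this ball which is generic for both paths $J_s$ and both limits $I_0$. Let $D$ be the standard divisor determined by $(x,y)$ and the common homology class.

Let $L$ be either sphere. For its path $J_s$, let $D_s$ be the union of the $A$-curves given by lemma \ref{exist}, as $A$ runs through the list. Then $D_1=D$, and by proposition \ref{miss} there is an $s_0>0$ with $D_{s_0}\cap L=\emptyset$.

The components of $D_s$ are embedded and symplectic. By positivity of intersections, any two are disjoint or meet once transversely. In the binary case no three meet, and in the ternary case the only crossing is $x$. So lemma \ref{move} applies to $D_s$, $s_0\leq s\leq1$, and moves $L$ off $D$.\qed

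\section{Proof of proposition \ref{complement}}\label{pfcomplement}

By lemma \ref{quadric} we may regard $U=X\setminus D$ as an open subset of both $X$ and $Q$. Let $Y$ be either surface and $\omega_Y$ a K\"ahler form in the class $c_1$, with $\omega_X=\omega$. Then $Y\setminus U$ is the zero set of a holomorphic section of the anticanonical bundle, and this bundle has a metric of curvature $\omega_Y$. Taking minus the logarithm of the norm of the section, suitably scaled, gives a function $\phi_Y$ on $U$ with
\[\omega_Y|_U=dd^c\phi_Y,\qquad\phi_Y\to+\infty\text{ at infinity}.\]
A standard patching argument lets us carry taming forms from one compactification to the other.

\begin{lma}\label{transfer}
Let $K\subset U$ be compact. Let $J^t$, $0\leq t\leq1$, be a smooth family of almost complex structures on $Y$, standard outside $K$. Let $\theta_t$ be a smooth family of 1-forms on $U$ such that $d\theta_t$ tames $J^t$. Then there are $\delta>0$ and a smooth family of symplectic forms $\omega^t$ on $Y$, in the class $c_1$, such that $\omega^t$ tames $J^t$ and equals $\delta\,d\theta_t$ on $K$.
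\end{lma}
\begin{proof}
Take $c>\max_K\phi_Y$. Choose a smooth convex function $F:\RR\to\RR$ which is constant on $(-\infty,c]$ and is the identity on $[c+1,\infty)$. The form $\Theta=dd^c(F\circ\phi_Y)$ extends by $\omega_Y$ to a closed form on $Y$ in the class $c_1$. It vanishes on $K$, and $\Theta(v,J^tv)\geq0$ everywhere.

Let $\chi$ be a compactly supported function on $U$ which equals $1$ on $\{\phi_Y\leq c+2\}$, and put
\[\omega^t=\Theta+\delta\,d(\chi\theta_t).\]
On $\{\phi_Y\leq c+2\}$ this tames $J^t$ for every $\delta>0$. Elsewhere $\Theta=\omega_Y$ and $J^t=\Jst$, so it tames $J^t$ once $\delta$ is small.
\end{proof}

Let $L_0,L_1\subset U$ be Lagrangian spheres, and let $K\subset U$ be a compact neighbourhood of their union.

\emph{Step 1: an isotopy of graphs.} Apply lemma \ref{transfer} on $Q$, with $J^t=\Jst$ and $\theta_t=d^c\phi_X$. We obtain a symplectic form $\omega'$ on $Q$, in the class $c_1$, which tames $\Jst$ and is a positive multiple of $\omega$ on $K$. Both spheres are $\omega'$-Lagrangian. By proposition \ref{graph},
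\[L_0=\Lambda(J^0,\gamma^0),\qquad L_1=\Lambda(J^1,\gamma^1),\]
where $\gamma^0,\gamma^1\in\mG$ and $J^0,J^1$ are $\omega'$-tame and standard outside $K$. Join these by smooth paths $\gamma^t$ and $J^t$ with the same properties. Then $\Lambda_t=\Lambda(J^t,\gamma^t)$ is a smooth isotopy in $U$ from $L_0$ to $L_1$. Each $J^t$ also defines an almost complex structure on $X$, and this is $\omega$-tame.

\emph{Step 2: forms for which the graphs are Lagrangian.} Let $\sigma$ be a positive area form on $\Delta$ of total area $2$. Since $\gamma^t$ reverses orientation, $\sigma_t=-\gamma^t_*\sigma$ is another such form. On $Q$, put
\[\Omega_t=p_{J^t}^*\sigma+q_{J^t}^*\sigma_t.\]
This form is closed, lies in the class $c_1$ and vanishes on $\Lambda_t$. It also tames $J^t$. Indeed, $TQ$ is the sum of the $J^t$-complex lines tangent to the two rulings, and each projection restricts to an orientation-preserving diffeomorphism on the fibres of the other.

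By Hodge theory $\Omega_t-\omega_Q$ has a smooth family of primitives on $Q$, so $\Omega_t$ has a smooth family of primitives on $U$. Apply lemma \ref{transfer} on $X$, with a compact set containing $K$ and all the $\Lambda_t$. We obtain symplectic forms $\omega^t$ on $X$, cohomologous to $\omega$, which tame $J^t$ and vanish on $\Lambda_t$.

\emph{Step 3: Moser's argument.} For $(t,\tau)\in[0,1]^2$ the forms
\[\omega^{t,\tau}=(1-\tau)\,\omega+\tau\,\omega^t\]
are cohomologous, and they are symplectic because they tame $J^t$. Moser's method, with $t$ as a parameter, gives a smooth family of diffeomorphisms $\psi_{t,\tau}$ of $X$ with
\[\psi_{t,0}=\mathrm{id},\qquad\psi_{t,\tau}^*\,\omega^{t,\tau}=\omega.\]
The sphere $\Lambda_t$ is Lagrangian for $\omega^{t,\tau}$ when $\tau=1$. It is also Lagrangian for $\omega^{t,\tau}$ when $t=0$ or $t=1$, since then both $\omega$ and $\omega^t$ vanish on it. As $(t,\tau)$ runs along these three sides of the square from $(0,0)$ to $(1,0)$, the spheres $\psi_{t,\tau}^{-1}(\Lambda_t)$ form an $\omega$-Lagrangian isotopy from $L_0$ to $L_1$. This proves proposition \ref{complement}, and with it theorem \ref{main}.\qed

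\end{document}
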